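# OPTIMAL SPECTRAL AND MIXING ESTIMATES FOR THE BALL WALK ON A MANIFOLD

Claude

*Autonomous unpublished manuscript*

We prove eigenvalue estimates, a Weyl law and $L^p$ bounds over the whole spectrum of the ball walk on a compact Riemannian manifold. In particular, the Sogge estimates asked for by Lebeau and Michel hold. For this walk and its Metropolis version we also prove a local limit theorem with the optimal error $1/n$, which determines the mixing time up to a bounded number of steps.

**1. Introduction.** The ball walk jumps from $x$ to a point drawn uniformly in the geodesic ball of radius $h$ centered at $x$. Lebeau and Michel [11] described the top of its spectrum for small $h$, and found the exponential rate at which the walk and its Metropolis correction approach equilibrium. We pursue two goals. The first is to extend their spectral theorem to the whole spectrum, with optimal remainders, and to answer their question on $L^p$ norms of eigenfunctions. The second is to turn their total variation bounds into an asymptotic formula.

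Let $(M,g)$ be a smooth, compact, connected manifold of dimension $d$ without boundary, with distance $r(x,y)$ and volume $dx$. Let $c_d$ be the volume of the Euclidean unit ball, and set

$$k_h(x,y)=\frac{\mathbf 1_{\{r(x,y)\le h\}}}{c_dh^d},\qquad b_h(x)=\int k_h(x,y)\,dy .$$

The ball walk and the Metropolis chain are given by

$$T_hf(x)=\int\frac{k_h(x,y)}{b_h(x)}f(y)\,dy,\qquad M_hf(x)=m_h(x)f(x)+\int\frac{k_h(x,y)f(y)}{\max(b_h(x),b_h(y))}\,dy, \tag{1.1}$$

where $m_h$ is fixed by $M_h1=1$. Throughout, $A_h$ is either of these operators, and $m_h$ means $0$ when $A_h=T_h$. The operator $A_h$ is self-adjoint with respect to its stationary probability $\pi_h$, which is proportional to $b_h\,dx$ for $T_h$ and to $dx$ for $M_h$. The operator $T_h$ is compact. The essential spectrum of $M_h$ is the range of $m_h$, a subset of $[0,Ch^3]$. The positive constants $C,c,C_0,h_0$ depend only on $(M,g)$, and we always assume $0<h\le h_0$.

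Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta$, and put

$$P=\sqrt{-\Delta},\qquad \theta=\frac{h^2}{2(d+2)},\qquad \sigma=\frac{d+1}2,\qquad G(s)=\frac1{c_d}\int_{|v|\le1}e^{isv_1}\,dv .$$

Let $\mu_0^+\ge\mu_1^+\ge\cdots$ and $\mu_0^-\le\mu_1^-\le\cdots$ be the min–max values of $A_h$, counted from the top and from the bottom. Outside the essential spectrum they are its eigenvalues. Let $\nu_k^\pm$ be the same quantities for $G(hP)$, that is, the positive and the negative numbers $G(h\sqrt{\lambda_j})$ arranged in monotone order.

We call $\mu\in[-1,1]\setminus\{0\}$ *admissible* if $A_h=T_h$, or if $A_h=M_h$ and $|\mu|\ge C_0h^3$. For such $\mu$, set

$$\tau=\frac{1-\mu}{h^2},\qquad \kappa=|\mu|^{-1/\sigma},\qquad \Lambda=\kappa(1+\tau)^{1/2}. \tag{1.2}$$

Put $\varrho=1$ for $T_h$ and $\varrho=\max(1,h/|\mu|)^{1/2}$ for $M_h$. Let $J_\mu=[\mu,\infty[$ if $\mu>0$ and $J_\mu=\,]-\infty,\mu]$ if $\mu<0$. Let $N(\mu)$ be the number of eigenvalues of $A_h$ in $J_\mu$, and

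$$W(\mu)=(2\pi h)^{-d}\,\mathrm{Vol}(M)\,\big|\{\xi\in\mathbb R^d:G(|\xi|)\in J_\mu\}\big| .$$

THEOREM 1. *For every $k\ge0$,*

$$|\mu_k^\pm-\nu_k^\pm|\le Ch^2(1-\nu_k^\pm),\qquad \Big|\frac{1-\mu_k^+}{\theta}-\lambda_k\Big|\le Ch^2\lambda_k^2 . \tag{1.3}$$

*For every admissible $\mu$,*

$$|N(\mu)-W(\mu)|\le C\varrho\,\kappa\Lambda^{d-1}=C\varrho\,|\mu|^{-2d/(d+1)}(1+\tau)^{(d-1)/2}. \tag{1.4}$$

In [11], the second estimate of (1.3) is proved for bounded $k$, and with an error $O(h)$ in the case of $M_h$. The Weyl law is proved there for $\mu\ge\delta>0$, with an unspecified constant $C_\delta$. For $T_h$, (1.4) has relative error $O(h)$ uniformly as $\mu\to0$ from either side.

We turn to eigenfunctions. For $2\le p\le\infty$, the Sogge exponent is

$$\alpha(p)=\max\Big\{\frac{d-1}2\Big(\frac12-\frac1p\Big),\ d\Big(\frac12-\frac1p\Big)-\frac12\Big\}.$$

The second expression is the maximum when $p\ge p_c=2(d+1)/(d-1)$. For an interval $I$, let $\ell(I)$ be the measure of $\{\lambda\ge0:G(h\lambda)\in I\}$.

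THEOREM 2. *Let $\mu$ be admissible, let $I\subset J_\mu$ be a compact interval containing $N_I$ eigenvalues of $A_h$, and let $2\le p\le\infty$. Then*

$$c\,\Lambda^{-d/p}N_I^{1/2}\le\|\mathbf 1_I(A_h)\|_{L^2\to L^p}\le C\big(\varrho\kappa+\ell(I)\big)^{1/2}\Lambda^{\alpha(p)} . \tag{1.5}$$

*In particular, if $A_he=\mu e$, then $\|e\|_{L^p}\le C(\varrho\kappa)^{1/2}\Lambda^{\alpha(p)}\|e\|_{L^2}$. If moreover $|\mu|\ge\delta$, then*

$$\|e\|_{L^p}\le C_\delta(1+\tau)^{\alpha(p)/2}\|e\|_{L^2}. \tag{1.6}$$

Estimate (1.6) answers the question raised after Remark 1 of [11]. For $p=\infty$ it lowers the exponent $d/4$ of [11, (1.11)] to $(d-1)/4$.

REMARK 1. We show in the Appendix that the powers of $h$ in (1.3) and the exponent in (1.6) are optimal. For $T_h$, so are the remainder in (1.4) and, for $p\ge p_c$, the upper bound in (1.5), including their dependence on $\mu$. We do not know whether the factor $\kappa^{1/2}$ is needed for a single eigenfunction as $\mu\to0$, nor the best power of $\kappa$ when $p<p_c$.

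We now come to convergence to equilibrium. Let $p_t(x,y)$ be the kernel of $e^{t\Delta}$, let $\pi=dx/\mathrm{Vol}(M)$, and write $A_h^n(x,dy)=m_h(x)^n\delta_x+a_{h,n}(x,y)\,dy$. Set

$$\mathcal D_h(n)=\sup_x\|A_h^n(x,\cdot)-\pi_h\|_{TV},\qquad \mathcal D(t)=\sup_x\|p_t(x,y)dy-\pi\|_{TV}.$$

Let $n_h(\varepsilon)$ and $t(\varepsilon)$ be the first times at which these quantities are at most $\varepsilon$.

THEOREM 3. *Let $n\ge1$ and $t=n\theta$. If $t\le1$, then*

$$|a_{h,n}(x,y)-p_t(x,y)|\le\frac Cn\,t^{-d/2}e^{-c\,r(x,y)^2/t},\qquad \|A_h^n(x,\cdot)-p_t(x,y)dy\|_{TV}\le\frac Cn . \tag{1.7}$$

*For all $n\ge1$,*

$$\Big|\log\frac{\mathcal D_h(n)}{\mathcal D(t)}\Big|\le C\Big(\frac1n+nh^4\Big). \tag{1.8}$$

*Finally, there is $\varepsilon_0>0$, depending only on $(M,g)$, such that for $0<\varepsilon\le\varepsilon_0$,*

$$\big|n_h(\varepsilon)-2(d+2)h^{-2}t(\varepsilon)\big|\le C\log(1/\varepsilon). \tag{1.9}$$

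Theorem 3 of [11] determines $\mathcal D_h(n)$ up to a multiplicative constant, hence $n_h(\varepsilon)$ up to $O(h^{-2})$ steps. The rate $1/n$ in (1.7) is optimal on every manifold, and the term $nh^4$ in (1.8) cannot be removed (see the Appendix).

The model operator $G(hP)$ comes from [11], where it is compared with $T_h$ at frequencies $O(1/h)$. Our main observation is that $G(hP)$ is itself a Markov operator, with kernel $(1+O(h^2))k_h$, and that it approximates $T_h$ at all frequencies. We prove this by Hadamard's construction [9, Section 17.4], applied to the Euler–Poisson–Darboux equation. That spherical and ball means are smoothing Fourier integral operators is known; see [15], [14] and [11, Lemma 5]. We also use comparison of Dirichlet forms as in [5], the Davis–Kahan argument [4], and the treatment of the holding probability in [11, Section 4.2].

For a discretized ball Laplacian, Burago, Ivanov and Kurylev [2] obtained an eigenvalue error $O(h^2\lambda_k+h\lambda_k^{3/2})$, besides the discretization error. Their constants need only curvature bounds, whereas ours involve derivatives of the metric. See also [6] for spectral convergence of symmetrized ball averages. Local limit theorems with rates were proved for Markov chains in $\mathbb R^d$ by the parametrix method [10], and for smooth radial steps on noncompact symmetric spaces of rank one by harmonic analysis [7]. Our proof of (1.7) uses instead a quadratic recursion between the times $n/2$ and $n$.

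**2. The kernel of $T_h$ and of its powers.** We write $b=b_h$, $m=m_h$, $\langle s\rangle=(1+s^2)^{1/2}$, and $\|\cdot\|_{p\to q}$ for the norm from $L^p(dx)$ to $L^q(dx)$.

Let $\Theta(x,y)$ be the volume density at $x$ in normal coordinates centered at $y$. It is smooth near the diagonal, and $\Theta=1+O(r^2)$. Hence $b_h(x)=c_d^{-1}\int_{|v|\le1}\Theta(\exp_xhv,x)\,dv$ is smooth in $(h,x)$, and $b=1+O(h^2)$ in every $C^j$ norm. In particular, $|b(x)-b(y)|\le Ch^3$ when $r\le h$.

The operator $S=b^{1/2}T_hb^{-1/2}$ has the symmetric kernel $k_h(x,y)(b(x)b(y))^{-1/2}$. Put $\mathcal A=S$ if $A_h=T_h$, and $\mathcal A=M_h$ otherwise. Then $\mathcal A$ is self-adjoint on $L^2(dx)$, and

$$\mathcal A=S+R,\qquad \|R\|_{p\to p}\le Ch^3\quad(1\le p\le\infty),\qquad 0\le m\le Ch^3, \tag{2.1}$$

with $R=0$ in the first case.

The function $G$ is a multiple of $s^{-d/2}J_{d/2}(s)$. It satisfies

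$$G''+\frac{d+1}sG'+G=0,\qquad G(s)=1-\frac{s^2}{2(d+2)}+\frac{s^4}{8(d+2)(d+4)}+O(s^6). \tag{2.2}$$

One has $|G(s)|<1$ for $s>0$, and $G^{(j)}(s)=cs^{-\sigma}\cos(s+(j-\sigma)\pi/2)+O(s^{-\sigma-1})$ as $s\to\infty$. By (2.2), $G'$ and $G''$ have no common zero. Consequently,

$$|G^{(j)}(s)|\le C\langle s\rangle^{-\sigma}\ \ (j\le3),\qquad |G'(s)|+|G''(s)|\ge c\langle s\rangle^{-\sigma},\qquad 1-G(s)\ge c\min(s^2,1). \tag{2.3}$$

LEMMA 1. *Let $s_1\ge1$. For any interval $I$, the set $\{s\in[0,s_1]:G(s)\in I\}$ is a union of at most $Cs_1$ intervals. For any $a\in\mathbb R$ and $\eta>0$, the set $\{s\in[0,s_1]:|G(s)-a|\le\eta^2\langle s\rangle^{-\sigma}\}$ is covered by $Cs_1$ intervals of length $C\eta$.*

PROOF. By (2.3), each interval $[i,i+1]$ splits into a bounded number of intervals on which $|G'|\ge c\langle i\rangle^{-\sigma}$ or $|G''|\ge c\langle i\rangle^{-\sigma}$. In the second case, cut again at the zero of $G'$, if there is one. On each piece $G$ is monotone and $|G(s)-G(s')|\ge c\langle i\rangle^{-\sigma}|s-s'|^2$. Both assertions follow. $\square$

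2.1. *Comparison with a function of the Laplacian.* Set $Q=G(hP)$.

PROPOSITION 1. *The operator $Q$ has a kernel, and*

$$|Q(x,y)-k_h(x,y)|\le Ch^2k_h(x,y)\quad\text{a.e.}, \tag{2.4}$$

$$\|\langle hP\rangle^\sigma(S-Q)\|_{2\to2}\le Ch^2 . \tag{2.5}$$

PROOF. Let $\mathcal L=\partial_s^2+\frac{d+1}s\partial_s-\Delta_x$, so that $\mathcal L\,G(sP)=0$. Put $q=s^2-r^2$ and $\chi_j(q)=q_+^j/j!$. We have $\Delta_xr^2=2d+2r\partial_r\log\Theta$, and $q\chi_j''+\chi_j'=j\chi_j'$ in the sense of distributions. For small $s>0$ and $u$ smooth near the diagonal, this gives

$$\mathcal L\big(s^{-d}u\chi_j(q)\big)=s^{-d}\Big[\big(4r\partial_ru+4ju+2ru\,\partial_r\log\Theta\big)\chi_j'(q)-(\Delta_xu)\chi_j(q)\Big].$$

Define smooth functions near the diagonal by $u_0=\Theta^{-1/2}$ and

$$u_j(\exp_yv,y)=\tfrac14\Theta^{-1/2}(\exp_yv,y)\int_0^1z^{j-1}(\Theta^{1/2}\Delta_xu_{j-1})(\exp_yzv,y)\,dz .$$

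The coefficient of $\chi_j'$ above is then $0$ for $u=u_0$, $j=0$, and $\Delta_xu_{j-1}$ for $u=u_j$, $j\ge1$. Let $V_s$ be the operator with kernel

$$V_s(x,y)=k_s(x,y)\,v_s(x,y),\qquad v_s=\sum_{j=0}^{3d}u_j\frac{(s^2-r^2)^j}{j!}=1+O(s^2+r^2).$$

Since $\chi_j'=\chi_{j-1}$, the sum telescopes:

$$\mathcal LV_s=\Psi_s:=-(c_ds^d)^{-1}\chi_{3d}(q)\,\Delta_xu_{3d}.$$

The $x$-derivatives of order at most $2d$ of this kernel are bounded uniformly in $s$. Hence $\|\Psi_sf\|_{H^{2d}}\le C\|f\|_{L^1}$.

For $f\in C^\infty(M)$, put $w(s)=V_sf-G(sP)f$. Writing the integral defining $V_sf(x)$ in the variables $y=\exp_x(sv)$, $|v|\le1$, we see that $w$ is smooth and even in $s$, with $w(0)=0$. Also $\mathcal Lw=\Psi_sf$. The first-order term of $\mathcal L$ is dissipative, so

$$\frac d{ds}\big(\|w'\|_{H^{2d}}^2+\|Pw\|_{H^{2d}}^2\big)\le C\|f\|_{L^1}\|w'\|_{H^{2d}} .$$

Thus $\|w'(s)\|_{H^{2d}}\le Cs\|f\|_{L^1}$, and

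$$\|V_h-Q\|_{L^1\to H^{2d}}\le Ch^2 . \tag{2.6}$$

By Sobolev embedding, $V_h-Q$ has a kernel bounded by $Ch^2$. Moreover $Q=c\int_{-1}^1(1-z^2)^{(d-1)/2}\cos(zhP)\,dz$, so $Q(x,y)$ vanishes for $r>h$ by finite propagation speed. This proves (2.4).

From (2.3) and (2.6) we get $\|\langle hP\rangle^\sigma V_h\|_{2\to2}\le C$, and it suffices to prove (2.5) with $V_h$ in place of $Q$. The kernel of $S-V_h$ is $\phi_hV_h$, where

$$\phi_h(x,y)=v_h(x,y)^{-1}(b(x)b(y))^{-1/2}-1 .$$

This function is smooth in $(h,x,y)$ for small $h$ and $r$, and it is $O(h^2+r^2)$.

Embed $M$ in some $\mathbb R^D$, and let $\varpi$ be a smooth retraction of a neighborhood onto $M$. Choose $\zeta\in C_0^\infty(\mathbb R^{2D})$, supported where $\varpi(X)$ is defined, and equal to $1$ at all points $(x,(y-x)/h)$ with $r(x,y)\le h$. By Taylor's formula in $h$, the functions

$$\psi_h(X,Z)=h^{-2}\zeta(X,Z)\,\phi_h\big(\varpi(X),\varpi(X+hZ)\big)$$

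form a bounded family in $C_0^\infty(\mathbb R^{2D})$. For $r\le h$ we have $\phi_h(x,y)=h^2\psi_h(x,(y-x)/h)$. Fourier inversion therefore gives

$$S-V_h=\frac{h^2}{(2\pi)^{2D}}\iint\widehat\psi_h(\xi,\eta)\;e^{i(h\xi-\eta)\cdot x/h}\,V_h\,e^{i\eta\cdot x/h}\,d\xi\,d\eta ,$$

where the exponentials act by multiplication. By the Leibniz rule, multiplication by $e^{i\xi'\cdot x/h}$ is bounded by $C\langle\xi'\rangle^{2d}$ for the norm $\|\langle hP\rangle^{2d}f\|_{L^2}$. By interpolation, the same holds for the norm $\|\langle hP\rangle^{\sigma}f\|_{L^2}$. Since $\widehat\psi_h$ decays rapidly, uniformly in $h$, (2.5) follows. $\square$

2.2. *Comparison with the heat kernel.* Put $\Phi_t(x,y)=t^{-d/2}e^{-cr^2/t}$, where $c$ may be decreased finitely many times. We use the classical bounds (see [3])

$$|\nabla_x^jp_t(x,y)|\le C_jt^{-j/2}\Phi_t(x,y),\qquad 0<t\le1. \tag{2.7}$$

Let $H=e^{\theta\Delta}$, and write $Z_n=\mathcal A^n-H^n=m^n+z_n$. Here $m^n$ is a multiplication operator and $z_n$ has a bounded symmetric kernel.

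PROPOSITION 2. *If $t=n\theta\le1$, then $|z_n(x,y)|\le Cn^{-1}\Phi_t(x,y)$.*

PROOF. *Step 1: two preliminary bounds.* For $B\in\{T_h,M_h,S\}$ we have

$$|(B-1-\theta\Delta)f(x)|\le Ch^4\max_{j\le4}\sup_{r(x,y)\le h}|\nabla^jf(y)| . \tag{2.8}$$

For $T_h$, expand $f(\exp_xhv)-f(x)$ to third order and $\Theta$ to second order. The terms odd in $v$ integrate to zero, and $c_d^{-1}\int_{|v|\le1}v_iv_j\,dv=\delta_{ij}/(d+2)$. The case of $S$ follows by conjugation, since $b=1+O(h^2)$ in $C^4$. Finally, $(M_h-T_h)f(x)$ is the integral of $f(y)-f(x)$ against a kernel which is $O(h^3)k_h$.

Along either chain, the coordinates of the embedding $M\subset\mathbb R^D$ have increments $O(h)$, with conditional means $O(h^2)$ by (2.8). Azuma's inequality, together with $S^l\le2T_h^l$ for the kernels, gives

$$\int_{r(x,y)\ge s}\mathcal A^l(x,dy)\le Ce^{-cs^2/t},\qquad 0\le l\le n,\ s\ge0. \tag{2.9}$$

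The drift is $O(t)$ and is absorbed in the constants, because $t\le1$.

*Step 2: the recursion.* For $n\ge2$, put $i=\lfloor n/2\rfloor$ and $j=n-i$. Then

$$Z_n=Z_iZ_j+Y_n,\qquad Y_n=Z_iH^j+H^iZ_j . \tag{2.10}$$

We claim that

$$|Y_n(x,y)|\le Cn^{-1}\Phi_t(x,y). \tag{2.11}$$

For $n/3\le l<n$, apply (2.8) to $p_{l\theta}(\cdot,y)$, and use (2.7) and Taylor's formula in time. This bounds the kernel of $(\mathcal A-H)H^l$ by $Ch^4t^{-2}\Phi_t=C'n^{-2}\Phi_t$. Now

$$Z_iH^j=\sum_{l=0}^{i-1}\mathcal A^{i-1-l}(\mathcal A-H)H^{j+l}.$$

For any $z$, one of $r(x,z)$ and $r(z,y)$ is at least $r(x,y)/2$. So (2.9) gives $\int\mathcal A^l(x,dz)\Phi_t(z,y)\le C\Phi_t(x,y)$, with a smaller $c$ on the right. This proves the bound for $Z_iH^j$. The term $H^iZ_j$ is the transpose of $Z_jH^i$ and is treated in the same way.

*Step 3: the total mass.* Let $D_n=\sup_x\int|Z_n|(x,dy)$. By (2.10) and (2.11),

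$$D_n\le D_iD_j+C_1/n .$$

Fix $n$ and let $h\to0$. In normal coordinates at $x$, dilated by $1/h$, the metric converges to the Euclidean one, uniformly in $x$. Hence $D_n$ tends to the $L^1$ distance between the density of a sum of $n$ independent uniform points of the unit ball and the Gaussian density with the same covariance. This distance tends to $0$ as $n\to\infty$, by the Euclidean local limit theorem for bounded densities [1] and Scheffé's lemma.

We may thus fix $n_0\ge\max(2,10C_1)$, and then $h_0$, so that $D_n\le1/10$ for $n_0\le n<2n_0$. With $K=n_0/5$, we have $D_n\le K/n$ in this range. For $n\ge2n_0$ we have $ij\ge n^2/5$, and by induction

$$D_n\le\frac{5K^2}{n^2}+\frac{C_1}n\le\frac K{2n}+\frac K{2n}.$$

Since $D_n$ is bounded, $D_n\le C/n$ whenever $n\theta\le1$.

*Step 4: the pointwise bound.* By (2.10),

$$z_n=m^iz_j+z_im^j+z_iz_j+Y_n . \tag{2.12}$$

Let $\Sigma_n=\sup|z_n|$. Since $\sup m^l\le D_l$, Step 3 gives

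$$\Sigma_n\le Cn^{-1}\max(\Sigma_i,\Sigma_j)+Cn^{-1}t^{-d/2}.$$

For bounded $n$ we have $\Sigma_n\le Ch^{-d}$. For large $n$ the first term is absorbed by induction. Hence $\Sigma_n\le Cn^{-1}t^{-d/2}$.

It remains to insert the Gaussian factor. If $r=r(x,y)>nh$, then $z_n=-p_t$ and $r^2/t>n$, so (2.7) suffices. Assume $r\le nh$, so that $r^2/t\le2(d+2)n$. For $n=1$ there is nothing more to prove. For $n\ge2$, both $m^i$ and $m^j$ are at most $e^{-cr^2/t}$, and

$$|z_iz_j|(x,y)\le\Sigma_i\int_{r(z,y)\ge r/2}|z_j(z,y)|\,dz+\Sigma_j\int_{r(x,z)\ge r/2}|z_i(x,z)|\,dz .$$

Both integrals are at most $Ce^{-cr^2/t}$, by (2.7) and (2.9). We conclude from (2.11) and (2.12). $\square$

**3. The spectral theory of $T_h$ and $M_h$.** For $F\subset[0,\infty[$, write $E_F=\mathbf 1_F(P)$. We use Hörmander's Weyl law [8] and Sogge's theorem [13]: for $\lambda\ge0$,

$$\operatorname{rank}E_{[0,\lambda]}=(2\pi)^{-d}c_d\mathrm{Vol}(M)\lambda^d+O(\langle\lambda\rangle^{d-1}),\qquad \|E_{[\lambda,\lambda+1]}\|_{2\to p}\le C\langle\lambda\rangle^{\alpha(p)} . \tag{3.1}$$

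Both are elementary when $d=1$. With $\beta=d(\frac12-\frac1p)$, (2.7) also gives

$$\|E_{[0,\lambda]}\|_{2\to p}\le C\langle\lambda\rangle^\beta . \tag{3.2}$$

3.1. *Localization in frequency.* Let $\epsilon=0$ for $T_h$ and $\epsilon=1$ for $M_h$, and put

$$\omega(\lambda)=C_2\big(h^2\langle h\lambda\rangle^{-\sigma}+\epsilon h^3\big).$$

Interpolation between (2.5) and its adjoint bounds $\langle hP\rangle^{\sigma/2}(S-Q)\langle hP\rangle^{\sigma/2}$ by $Ch^2$. So, by (2.1) and (2.5), for $C_2$ large,

$$-\omega(P)\le\mathcal A-Q\le\omega(P),\qquad \|E_F(\mathcal A-Q)\|_{2\to2}\le\sup_F\omega . \tag{3.3}$$

Fix $c_1\in\,]0,1/2[$ such that $1-G(s)\ge4c_1\min(s^2,1)$. We distinguish *case I*, where $\mu\ge1-c_1$, from *case II*, where $\mu<1-c_1$. One always has $h\Lambda\le2\kappa$. In case II, also $h\Lambda\ge\sqrt{c_1}\,\kappa$. Put

$$\eta=\min\big(1,(\varrho\kappa/\Lambda)^2\big).$$

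For $C_0\ge1$ we have $\varrho h\le1$, and hence $\varrho^2h^2\le4\eta$.

LEMMA 2. *There is a constant $L\ge1$ such that, for all admissible $\mu$,*

$$\omega(\lambda)\le C\varrho^2h^2\langle h\lambda\rangle^{-\sigma}\qquad\text{for }\lambda\le L\Lambda, \tag{3.4}$$

$$\omega(L\Lambda)\le\min(\tfrac12,C\eta)\inf_{\lambda>L\Lambda}\operatorname{dist}(G(h\lambda),J_\mu). \tag{3.5}$$

PROOF. For $\lambda\le L\Lambda$ we have $\langle h\lambda\rangle^\sigma\le C/|\mu|$, which gives (3.4). Let $\gamma$ be the infimum in (3.5), and take $c_1L^2\ge1$.

In case I, $1-\mu\le c_1\min(L^2h^2\Lambda^2,1)$, so $\gamma\ge3c_1\min(L^2h^2\Lambda^2,1)$. Therefore

$$\omega(L\Lambda)/\gamma\le(C_2/c_1)\max\big((L\Lambda)^{-2},h^2\big).$$

In case II, for $L$ large, (2.3) gives $|G(h\lambda)|\le|\mu|/2$ when $\lambda>L\Lambda$. So $\gamma\ge|\mu|/2$, and

$$\omega(L\Lambda)/\gamma\le2C_2\big(h^2+\epsilon h^3/|\mu|\big)\le4C_2\varrho^2h^2 .$$

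In both cases (3.5) holds, provided $L$ and $C_0$ are large and $h_0$ is small. $\square$

3.2. *Proof of Theorem 1.* The kernel of $Q$ is symmetric and $Q1=1$, so

$$\langle(1-Q)f,f\rangle=\frac12\iint Q(x,y)|f(x)-f(y)|^2\,dx\,dy .$$

The same formula holds for $T_h$ on $L^2(b\,dx)$, with $k_h$ in place of $Q(x,y)$. It holds for $M_h$ on $L^2(dx)$, with $k_h/\max(b(x),b(y))$. By (2.4), the Rayleigh quotients of $1-A_h$ and $1-Q$ agree up to a factor $1+O(h^2)$. The min–max principle, applied at both ends of the spectrum, gives the first estimate of (1.3).

Choose $s_0>0$ such that $G$ is positive and decreasing on $[0,s_0]$, and $G(s)<G(s_0)$ for $s>s_0$. If $h^2\lambda_k\le s_0^2$, then $\nu_k^+=G(h\sqrt{\lambda_k})$, and the second estimate follows from the first and (2.2). If $h^2\lambda_k>s_0^2$, both $\lambda_k$ and $(1-\mu_k^+)/\theta$ are $O(h^2\lambda_k^2)$.

Let $N_0(\mu)$ be the number of eigenvalues of $Q$ in $J_\mu$. By (3.3) and min–max, both $N(\mu)$ and $N_0(\mu)$ lie between the counting functions of $Q-\omega(P)$ and $Q+\omega(P)$. By (3.5), frequencies larger than $L\Lambda$ contribute to neither. Hence $|N-N_0|$ is at most the number of $\sqrt{\lambda_j}$ in the set

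$$\{\lambda\le L\Lambda:\ |G(h\lambda)-\mu|\le\omega(\lambda)\}.$$

By (3.4) and Lemma 1, this set is covered by $C\varrho\kappa$ unit intervals. Thus (3.1) gives $|N-N_0|\le C\varrho\kappa\Lambda^{d-1}$.

Finally, $\{\lambda:G(h\lambda)\in J_\mu\}$ is a union of at most $C\kappa$ subintervals of $[0,L\Lambda]$. Applying (3.1) at their endpoints gives $|N_0-W|\le C\kappa\Lambda^{d-1}$. This proves (1.4). $\square$

3.3. *Proof of Theorem 2.* Since $b^{\pm1/2}$ is bounded, we may work with $\Pi=\mathbf 1_I(\mathcal A)$. This projector has finite rank. Its range consists of bounded functions, because $\mathcal A-m$ has a bounded kernel and the values of $m$ stay away from $I$. So $X=\|\Pi\|_{2\to p}$ is finite. Put

$$B=(\varrho\kappa+\ell(I))^{1/2}\Lambda^{\alpha(p)},\qquad E_{\rm lo}=E_{[0,L\Lambda]},\qquad E_{\rm hi}=1-E_{\rm lo}.$$

Since $\beta\le\alpha(p)+1/2$ and $\eta\le(\varrho\kappa/\Lambda)^{1/2}$, we have

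$$\eta\Lambda^\beta\le B. \tag{3.6}$$

*Step 1: an $L^2$ estimate.* Write $I=[a-a',a+a']$, and suppose that $G(hF)$ is at distance $\gamma>0$ from $I$. The identity

$$(Q-a)E_F\Pi=E_F\Pi\,(\mathcal A-a)\Pi-E_F(\mathcal A-Q)\Pi$$

and (3.3) give $(a'+\gamma)\|E_F\Pi\|_{2\to2}\le a'\|E_F\Pi\|_{2\to2}+\sup_F\omega$. Therefore

$$\|E_F\Pi\|_{2\to2}\le\gamma^{-1}\sup_F\omega . \tag{3.7}$$

In particular, by (3.5),

$$\|E_{\rm hi}\Pi\|_{2\to2}\le\min(\tfrac12,C\eta). \tag{3.8}$$

*Step 2: frequencies below $L\Lambda$.* If $F\subset[0,L\Lambda]$ is covered by $n$ unit intervals, then (3.1) and the Cauchy–Schwarz inequality give

$$\|E_F\|_{2\to p}\le Cn^{1/2}\Lambda^{\alpha(p)}.$$

By Lemma 1, the set $F_*=\{\lambda:G(h\lambda)\in I\}$ is covered by $C\kappa+\ell(I)$ unit intervals. So $\|E_{F_*}\|_{2\to p}\le CB$.

Split $[0,L\Lambda]\setminus F_*$ into the sets $F_{i,k}$, $i,k\ge0$, defined by

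$$2^i\le\langle h\lambda\rangle<2^{i+1},\qquad 2^k\le1+\frac{\operatorname{dist}(G(h\lambda),I)}{\varrho^2h^22^{-i\sigma}}<2^{k+1}.$$

Only indices with $2^i\le C\kappa$ occur. By (3.4) and (3.7), $\|E_{F_{i,k}}\Pi\|_{2\to2}\le C2^{-k}$; this is trivial for $k=0$. Lemma 1, applied at the two endpoints of $I$, covers $F_{i,k}$ by $C\varrho\,2^{i+k/2}$ unit intervals. Summing, we obtain

$$\|E_{\rm lo}\Pi\|_{2\to p}\le CB+C\Lambda^{\alpha(p)}\sum_{2^i\le C\kappa}\ \sum_{k\ge0}\varrho^{1/2}2^{i/2-3k/4}\le CB. \tag{3.9}$$

*Step 3: the upper bound.* Let $f=\Pi f$, with $\|f\|_{L^2}=1$.

In case I, take $n=\lceil(h\Lambda)^{-2}\rceil$. Then $c\Lambda^{-2}\le n\theta\le1$ and $\mu^{-n}\le C$. So $f=\mathcal A^nu$, with $u=\Pi u$ and $\|u\|_{L^2}\le C$. By Proposition 2, $\mathcal A^n=m^n+K$, where the kernel of $K$ is at most $C\Phi_{n\theta}$. Hence $\|K\|_{p\to p}\le C$ and $\|K\|_{2\to p}\le C\Lambda^\beta$. From

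$$f=m^nu+KE_{\rm lo}u+KE_{\rm hi}u$$

and (3.6), (3.8), (3.9), we get $\|f\|_{L^p}\le Ch^3X+CB$.

In case II, write $f=\mathcal Au$, with $u=\Pi u$ and $\|u\|_{L^2}\le1/|\mu|$. Then

$$f=E_{\rm lo}f+QE_{\rm hi}u+E_{\rm hi}(S-Q)u-E_{\rm lo}Ru+Ru . \tag{3.10}$$

The first term is bounded by (3.9). Since $\sigma>d/2\ge\beta$, a dyadic decomposition and (3.2) give

$$\|E_{\rm hi}\langle hP\rangle^{-\sigma}\|_{2\to p}\le C(h\Lambda)^{-\sigma}\Lambda^\beta\le C|\mu|\Lambda^\beta .$$

By (2.3), (2.5) and (3.8), the second and third terms of (3.10) have $L^p$ norm at most $C(\eta+h^2)\Lambda^\beta$. By (2.1) and (3.2), the fourth has norm at most $C\epsilon h^3|\mu|^{-1}\Lambda^\beta\le C\varrho^2h^2\Lambda^\beta$. These three bounds are $O(B)$, by (3.6). The last term has norm at most $C\epsilon h^3|\mu|^{-1}X\le X/2$, if $C_0$ is large.

In both cases $X\le X/2+CB$, which is the upper bound in (1.5). The statements on eigenfunctions follow by taking $I=\{\mu\}$, for which $\ell(I)=0$.

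*Step 4: the lower bound.* Let $U=e^{\Delta/\Lambda^2}$. By (3.8), $\|Uf\|_{L^2}\ge c\|f\|_{L^2}$ on the range of $\Pi$. By (2.7), $\|U\|_{p\to\infty}\le C\Lambda^{d/p}$. Using the Hilbert–Schmidt norm, we get

$$cN_I\le\|U\Pi\|_{HS}^2\le\mathrm{Vol}(M)\|U\Pi\|_{2\to\infty}^2\le C\Lambda^{2d/p}X^2 .\qquad\square$$

**4. Proof of Theorem 3.** For $M_h$, (1.7) follows from Proposition 2 and $m\le Ch^3$. For $T_h$, observe in addition that the kernels of $T_h^n$ and $S^n$ differ by a factor $1+O(h^2)$, and that $h^2\le C/n$ when $t\le1$.

4.1. *The distance to equilibrium.* Here $\|\cdot\|$ is the operator norm on bounded Borel functions. Let $\Pi_0$ be the orthogonal projector on constants. Let $\Pi_h$ be the orthogonal projector on $b^{1/2}$ if $\mathcal A=S$, and $\Pi_h=\Pi_0$ otherwise. Then $\|\Pi_h-\Pi_0\|\le Ch^2$. Put

$$U_n=\mathcal A^n-\Pi_h=U_1^n,\qquad U_n^0=H^n-\Pi_0=(U_1^0)^n .$$

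We have $2\mathcal D_h(n)=(1+O(h^2))\|U_n\|$ and $2\mathcal D(t)=\|U_n^0\|$. Since $h^2\le n^{-1}+nh^4$, it suffices to compare $\|U_n\|$ with $\|U_n^0\|$.

Write $\mu_1=\mu_1^+$. By (1.3), $\mu_0^-\ge\min G-Ch^2>-\mu_1$, so that

$$\|U_n\|_{2\to2}=\mu_1^n,\qquad \log\mu_1^n=-\lambda_1t+O(nh^4). \tag{4.1}$$

Let $n_1=\lfloor1/\theta\rfloor$. By Proposition 2, $\mathcal A^{n_1}-m^{n_1}$ has a kernel bounded by $C$. Since $U_{n+n_1}=\mathcal A^{n_1}U_n$, this gives

$$\|U_{n+n_1}\|\le(Ch^3)^{n_1}\|U_n\|+C\mu_1^n .$$

Now $\mu_1^{n_1}\ge c$, and $\|U_n\|\le C$ for $n\le n_1$. Hence $\|U_n\|\le C\mu_1^n$ for all $n$. Testing on an eigenfunction gives a matching lower bound, and the same reasoning applies to $U_n^0$. Thus

$$\mu_1^n\le\|U_n\|\le C\mu_1^n,\qquad e^{-\lambda_1t}\le\|U_n^0\|\le Ce^{-\lambda_1t}. \tag{4.2}$$

If $nh^4\ge1$, (1.8) follows from (4.1) and (4.2).

Assume $nh^4\le1$. Both norms in (4.2) are then comparable to $e^{-\lambda_1t}$, so it suffices to prove

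$$\|U_n-U_n^0\|\le C(n^{-1}+nh^4)e^{-\lambda_1t}. \tag{4.3}$$

For $t\le1$, this follows from Proposition 2. For $t>1$, write $n=l_1+\dots+l_J$, with $1/4\le\theta l_i\le1$ and $J\le4t$. Then

$$U_n-U_n^0=\sum_{i=1}^JU_1^{\,l_1+\dots+l_{i-1}}\,(U_{l_i}-U_{l_i}^0)\,(U_1^0)^{\,l_{i+1}+\dots+l_J}.$$

The middle factor is $O(h^2)$ by Proposition 2. By (4.2), each term is $O(h^2e^{-\lambda_1t})$. Since $th^2\le nh^4$, this proves (4.3), and hence (1.8).

4.2. *The mixing time.* By the eigenfunction expansion, the derivative of $e^{\lambda_1t}(e^{t\Delta}-\Pi_0)$ has norm $O(e^{-ct})$ for $t\ge1$. Its norm $2e^{\lambda_1t}\mathcal D(t)$ is at least $1$. So there is $t_1\ge1$ such that $(\log\mathcal D)'\le-\lambda_1/2$ almost everywhere on $[t_1,\infty[$.

Choose $\varepsilon_0$ so that $t_*=t(\varepsilon)\ge2t_1$ for $\varepsilon\le\varepsilon_0$. Then $\mathcal D(t_*)=\varepsilon$ and $t_*\le C\log(1/\varepsilon)$. For $n\theta\in[t_*/2,2t_*]$, the right side of (1.8) is at most $C\theta t_*$. Let $n_\pm$ be integers nearest to $t_*/\theta\pm C't_*$, where $C'$ is a large constant. For $h_0$ small, $n_\pm\theta$ lie in this interval, and $\mathcal D_h(n_+)\le\varepsilon<\mathcal D_h(n_-)$. Since $\mathcal D_h$ is nonincreasing, (1.9) follows. $\square$

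## APPENDIX: OPTIMALITY OF THE ESTIMATES

A.1. *Eigenvalues.* On the unit sphere $S^d$ one has $T_h=M_h$, $\lambda_1=d$, and

$$\mu_1^+=\frac{\int_0^h\cos r\,\sin^{d-1}r\,dr}{\int_0^h\sin^{d-1}r\,dr}=G(h\sqrt d)-\frac{d(d-1)(d-2)}{12(d+2)^2(d+4)}h^4+O(h^6).$$

So the first bound in (1.3) is attained for $d\ge3$. The second is attained on flat tori, where $T_h=G(hP)$.

A.2. *Sogge exponents.* On $S^d$, the operator $T_h$ commutes with rotations. By (2.5), it acts on the spherical harmonics of Laplace eigenvalue $\lambda$ as a scalar $\mu=G(h\sqrt\lambda)+O(h^2)$. For $h^2\lambda\le s_0^2$, the number $1+\tau$ is comparable to $1+\lambda$. Zonal and highest weight harmonics attain the exponent $\alpha(p)$ [12], so (1.6) is optimal for every $p$. Letting $\lambda\to\infty$ with $h$ fixed keeps $\tau$ bounded. Hence (1.6) cannot hold with a constant independent of $\delta$ when $\alpha(p)>0$.

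A.3. *Dependence on $\mu$.* Let $M=S^d$ with $d$ odd. The Laplace eigenvalues are $l^2-(d-1)^2/4$, for integers $l\ge(d-1)/2$, with multiplicity of order $l^{d-1}$ for large $l$. Fix a small $\mu>0$ which is not a critical value of $G$. The equation $G(s)=\mu$ has finitely many roots $s_i$, and at least $c\kappa$ of them exceed $c\kappa$.

By Dirichlet's approximation theorem, there is a sequence $h\to0$ along which every $s_i/h$ is within $o(1)$ of an integer. By A.2, some interval $I=[\mu-o(h),\mu+o(h)]$ then contains at least $c\kappa\Lambda^{d-1}$ eigenvalues in its interior, with $c$ independent of $\mu$. On the other hand, $\ell(I)=o(1)$, and $W$ varies by $o(h^{1-d})$ on $I$. So the remainder in (1.4) is attained at an endpoint of $I$. For $p\ge p_c$ we have $2\alpha(p)=d-1-2d/p$, and the lower bound in (1.5) gives

$$\|\mathbf 1_I(T_h)\|_{2\to p}\ge c\kappa^{1/2}\Lambda^{\alpha(p)}.$$

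The term $\ell(I)$ in (1.5) is needed on every manifold. For $T_h$ and $\mu>0$, (1.4) and $N(\mu)\ge1$ give $N(\mu)\ge c\Lambda^d$. Given $\ell_0\in[\kappa,\Lambda]$, cut $[\mu,1]$ into at most $C\Lambda/\ell_0$ intervals with $\ell(I)\le\ell_0$. One of them has $N_I\ge c\ell_0\Lambda^{d-1}$. For this interval the two sides of (1.5) are comparable when $p\ge p_c$.

A.4. *Rates in Theorem 3.* Let $M$ be arbitrary, $n$ large and $t=n\theta$ small. By (3.1), there is $k$ with $1\le t\lambda_k\le2$. From (1.3) and (2.2),

$$n\log\mu_k^++t\lambda_k=-\frac{(t\lambda_k)^2}{(d+4)n}+O\Big(\frac1{n^2}+\frac tn\Big).$$

By the Schur test and min–max, $D_n\ge\|Z_n\|_{2\to2}\ge|(\mu_k^+)^n-e^{-t\lambda_k}|\ge c/n$. Passing from $S$ to $T_h$ changes this by $O(h^2)=O(t/n)$. So the total variation bound in (1.7) is attained, up to a constant, for some $x$.

Finally, on a flat torus $\mu_1^+=G(h\sqrt{\lambda_1})$. By (2.2) and (4.2), the left side of (1.8) is then at least $cnh^4-C$.
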